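\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\Spec}{{\rm Spec}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{Tame symbols and the inverse problem\\ for $K$-groups of Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claborn proved that every abelian group is the class group of a
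Dedekind domain. The class group is the first of a sequence of
invariants, the cokernels of the tame symbols on the Milnor
$K$-groups of the fraction field. We prove that every sequence of
abelian groups is the sequence of these cokernels for some Dedekind
domain containing a given field. Consequently the class group, the
group $SK_1$, and the kernel of the map from $K_2$ of the domain to
$K_2$ of its fraction field can be prescribed independently. In
particular, every abelian group is $SK_1$ of a principal ideal
domain.
\end{abstract}

\section*{Introduction}

A reciprocity law is a relation satisfied by the local symbols of
all global elements. The basic example is Weil's law for the tame
symbols on a projective curve. This article determines which groups
can be the target of the universal reciprocity law of a Dedekind
domain.

Let $R$ be a Dedekind domain with fraction field $F$, and let $K_n$
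denote the Milnor $K$-groups. For $n\ge 0$, the tame symbols at the
maximal ideals $\p\subset R$ define the group
$$
C_n(R)=\Coker\Big(K_{n+1}(F)\stackrel{\partial}\longrightarrow
\bigoplus_{\p}K_n(R/\p)\Big).
$$
A homomorphism from $C_n(R)$ to an abelian group is the same as a
family of homomorphisms $\chi_\p$ on the groups $K_n(R/\p)$
satisfying the reciprocity law $\sum_\p\chi_\p\partial_\p=0$. The
group $C_0(R)$ is the class group $\Pic(R)$, and $C_1(R)$ is
$SK_1(R)=SL(R)/E(R)$. The inverse problem asks which groups occur as
$C_n(R)$.

For $n=0$ it was solved in 1966 by Claborn \cite{Cla}: all abelian
groups occur. Other constructions were found by Leedham-Green
\cite{LG} and Clark \cite{Clk}; see \cite{EH} and \cite{Per} for
rings between $\Z[x]$ and $\Q[x]$. For $n\ge 1$ the literature
consists, as far as we know, of vanishing theorems and of
computations for particular classes of rings. The groups $C_n(R)$,
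$n\ge 1$, vanish for a polynomial ring in one variable over a field
\cite{Mil} and for the ring of integers of a number field
\cite{BMS}. Bass \cite{Bas} asked whether $SK_1$ of a principal
ideal domain can be nonzero at all. Examples were given by Ischebeck
\cite{Isc} and by Grayson \cite{Gra}; the latter rests on Lenstra's
computation \cite{Len} with class groups of cyclotomic fields. We
know of no earlier realization theorem for arbitrary groups in any
degree $n\ge 1$.

We solve the inverse problem in all degrees at once. For any field
$k$ and any abelian groups $A_0,A_1,A_2,\ldots$, we construct a
Dedekind domain $R\supset k$ such that
$$
C_n(R)\cong A_n\quad\mbox{for all } n\ge 0
$$
(Theorem \ref{thm-main}). For this ring, the kernel of the map of
Quillen $K$-groups $K^Q_n(R)\to K^Q_n(F)$ is $A_n$ for $n=0,1,2$
(Corollary \ref{cor-classical}). This range cannot be extended to
$n\le 3$ when $k=\Cb$ (Proposition \ref{prop-sharp}).

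The difficulty that is absent for $n=0$ comes from products. To kill
a class of low degree one makes it the boundary of a new symbol, but
the products of this symbol with the old ones then impose relations
in all higher degrees. We control these products by transferring the
problem to exterior algebras of lattices.

Section \ref{section-val} shows that the cokernel attached to a
family of discrete valuations, even after some units of the residue
fields are factored out, is the cokernel attached to a Dedekind
domain. The idea of adjoining variables until a Krull domain becomes
a Dedekind domain is Claborn's; transfinite towers of function fields
are also used in \cite{Clk}. Section \ref{section-lattice} solves the
inverse problem for lattices. Section \ref{section-main} passes from
lattices to fields and deduces the results above.

\section{Families of valuations and Dedekind domains}\label{section-val}

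Discrete valuations $v\colon F^*\to\Z$ are assumed to be surjective.
We write $\Oc_v$ for the valuation ring, $\kappa(v)$ for the residue
field, and $\bar u$ for the residue of $u\in\Oc_v$. The tame symbol
$\partial_v\colon K_{n+1}(F)\to K_n(\kappa(v))$ is determined by the
rules
$$
\partial_v\{\pi,u_1,\ldots,u_n\}=\{\bar u_1,\ldots,\bar u_n\},\qquad
\partial_v\{u_0,\ldots,u_n\}=0,
$$
where $v(\pi)=1$ and $v(u_i)=0$. If $v(u)=0$, then
$\partial_v(\alpha\cdot\{u\})=\partial_v(\alpha)\cdot\{\bar u\}$. For
a field $\kappa$ and a subgroup $U\subset\kappa^*$, let
$(U)\subset K_*(\kappa)$ be the ideal generated by the elements
$\{u\}$, $u\in U$. ``Almost all'' means all but finitely many.

We need two facts from \cite[\S 2]{Mil}. The first is the exact
sequence
\begin{equation}\label{eq-Milnor}
0\to K_{n+1}(F)\to K_{n+1}(F(t))\stackrel{(\partial_p)}\longrightarrow
\bigoplus_p K_n(F[t]/(p))\to 0,
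\end{equation}
where $p$ runs over the monic irreducible polynomials. It implies
that the map $(\partial_p)_{p\ne t}$ is surjective with kernel
$K_{n+1}(F)+K_n(F)\{t\}$.

For the second fact, let $U^1\subset\kappa(x)^*$ be the group of
rational functions with value $1$ at $x=0$. Then
$K_*(\kappa(x))/(U^1)$ is a free $K_*(\kappa)$-module with basis
$1,\{x\}$. Indeed, these elements generate it because
$\kappa(x)^*=\kappa^*\cdot x^\Z\cdot U^1$ and $\{x,x\}=\{-1,x\}$, and
the specialization and the tame symbol at $x=0$ show that they are
independent. Hence for $U\subset\kappa^*$ and
$\bar K=K_*(\kappa)/(U)$ we have
\begin{equation}\label{eq-residue}
K_*(\kappa(x))/(U\cdot U^1)=\bar K\oplus\bar K\{x\},\qquad
K_*(\kappa(x))/(U\cdot U^1\cdot x^\Z)=\bar K.
\end{equation}

We will also use repeatedly that a homomorphism of abelian groups
$f=(f_1,f_2)\colon A\to B_1\oplus B_2$ gives an exact sequence
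\begin{equation}\label{eq-coker}
\Ker(f_2)\stackrel{f_1}\longrightarrow B_1\to\Coker(f)\to\Coker(f_2)\to 0.
\end{equation}

A {\it marked field} $X=(F,\Sigma,(U_v))$ consists of a field $F$, a
family $\Sigma$ of discrete valuations of $F$ such that each
$f\in F^*$ has $v(f)=0$ for almost all $v\in\Sigma$, and subgroups
$U_v\subset\kappa(v)^*$, $v\in\Sigma$. The family is indexed, so a
valuation may occur in it more than once. Put
$\bar K_*(v)=K_*(\kappa(v))/(U_v)$. The tame symbols induce maps
$$
\bar\partial\colon K_{n+1}(F)\to\bigoplus_{v\in\Sigma}\bar K_n(v).
$$
Denote the cokernel by $C_n(X)$ and the kernel by $Z_{n+1}(X)$, and
put $Z_0(X)=\Z$.

An {\it extension} of $X$ is a marked field
$X'=(F',\Sigma',(U_{v'}))$, with $F'$ purely transcendental over $F$,
together with an injection $\Sigma\to\Sigma'$, $v\mapsto v'$. We
require that $v'|_{F^*}=v$, that $U_v\subset U_{v'}$, and that the
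remaining members of $\Sigma'$ vanish on $F^*$. An extension induces
maps $C_n(X)\to C_n(X')$.

By a {\it chain} we always mean a well-ordered chain of extensions in
which each term with a limit index is the union of the preceding
terms. The union of a chain of marked fields is a marked field
extending each term: an element acquires no new zeros or poles after
the step at which it appears. Milnor $K$-groups commute with direct
limits, so $C_n$ and $Z_n$ take the union of a chain to the direct
limit.

Here is the basic example of an extension. Let $S\subset\Sigma$ be
finite, and let $a_v\in F$ and $b_v\in F^*$ be given for $v\in S$.
Put $a_v=b_v=1$ for $v\notin S$. In the field $F'=F(t)$ put
$x_v=(t-a_v)/b_v$, and extend each $v\in\Sigma$ by the formula
$$
v'\Big(\sum_i c_ix_v^i\Big)=\min_i v(c_i),\qquad c_i\in F.
$$
Then $\kappa(v')=\kappa(v)(\bar x_v)$ is a rational function field,
and we put $U_{v'}=U_v\cdot U^1\cdot\bar x_v^\Z$. Let $\Sigma'$
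consist of the valuations $v'$ and of the $p$-adic valuations for all
monic irreducible $p\in F[t]$, with $U_p=1$. For $v\notin S$, the
valuation $v'$ is the usual Gauss extension of $v$. Thus every
element of $F'^*$ has finitely many zeros and poles in $\Sigma'$, and
we get an extension $X'$ of $X$. Let $X''$ be the extension of $X$
obtained from $X'$ by omitting $p=t$.

\begin{lemma}\label{lemma-step}
\hspace{0cm}
\begin{itemize}
\item[(i)] The maps $C_n(X)\to C_n(X')$ are isomorphisms.
\item[(ii)] Suppose that $v(a_v)=0$, $\bar a_v\in U_v$, and
$v(b_v)>0$ for all $v\in S$. Then the maps $C_n(X)\to C_n(X'')$ are
isomorphisms.
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{eq-residue}), the natural maps $\bar K_*(v)\to\bar K_*(v')$
are bijective. By (\ref{eq-Milnor}) and (\ref{eq-coker}), the group
$C_n(X')$ is the cokernel of
$K_{n+1}(F)\to\bigoplus_{v\in\Sigma}\bar K_n(v')$. This proves $(i)$.

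In the same way, $C_n(X'')$ is the cokernel of
$$
K_{n+1}(F)+K_n(F)\{t\}\to\bigoplus_{v\in\Sigma}\bar K_n(v').
$$
The element $t=a_v+b_vx_v$ is a unit for each $v'$. Its residue is
$\bar a_v$ if $v\in S$ and $1+\bar x_v$ if $v\notin S$, and in both
cases it lies in $U_{v'}$. So $K_n(F)\{t\}$ maps to zero, which
proves $(ii)$.
\end{proof}

\begin{theor}\label{thm-Dedekind}
Every marked field $X$ has an extension $(E,\Sigma_E,(U_v))$ such
that $R=\bigcap_{v\in\Sigma_E}\Oc_v$ is a Dedekind domain with
fraction field $E$ and $C_n(R)\cong C_n(X)$ for all $n\ge 0$.
\end{theor}
\begin{proof}
Consider two kinds of problems in a marked field $(F,\Sigma,(U_v))$.
\begin{itemize}
\item[(a)] Given a finite set $S\subset\Sigma$ and elements
$a_v\in F$, $b_v\in F^*$ for $v\in S$, find $t$ such that
$v(t-a_v)=v(b_v)$ for $v\in S$ and $v(t)\ge 0$ for all other $v$.
\item[(b)] Given $v\in\Sigma$, $n\ge 1$, $u\in U_v$, and
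$c_2,\ldots,c_n\in\kappa(v)^*$, find $\alpha\in K_{n+1}$ such that
$\partial_v\alpha=\{u,c_2,\ldots,c_n\}$ and $\partial_w\alpha=0$ for
all other $w$. These equalities are required in the groups
$K_n(\kappa(w))$ themselves, not in their quotients.
\end{itemize}
A problem can be read in any extension, and a solution remains a
solution in any further extension.

Each problem has a solution in an extension that does not change the
groups $C_n$. For (a), take the element $t$ in the extension $X'$ of
Lemma \ref{lemma-step}$(i)$. For (b), choose $\pi$ with $v(\pi)=1$
and lifts $\tilde u,\tilde c_i\in\Oc_v^*$ of $u,c_i$. Let $S$ be the
set of those $w\in\Sigma$ for which one of
$\pi,\tilde c_2,\ldots,\tilde c_n$ is not a unit. Put $a_v=\tilde u$,
put $a_w=1$ for $w\in S\setminus\{v\}$, and choose $b_w$ with
$w(b_w)=1$ for all $w\in S$. In the extension $X''$ of Lemma
\ref{lemma-step}$(ii)$, take
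$$
\alpha=\{\pi,t,\tilde c_2,\ldots,\tilde c_n\}.
$$
Its tame symbol at $v'$ is $\{u,c_2,\ldots,c_n\}$. For
$w\in S\setminus\{v\}$, its tame symbol at $w'$ vanishes because $t$
is a unit with residue $1$. At all other valuations of $X''$, every
entry of $\alpha$ is a unit. So $\alpha$ solves (b).

Well-order the problems of $X$ and solve them one after another. The
union of the resulting chain is an extension in which all problems of
$X$ are solved. Repeat this countably many times and take the union
$X_\infty=(E,\Sigma_E,(U_v))$. A problem involves only finitely many
data, so every problem of $X_\infty$ has a solution in $X_\infty$.
Moreover, $C_n(X)\cong C_n(X_\infty)$ for all $n$.

Let $f\in E\setminus R$. Applying (a) to the set of poles of $f$,
with $a_v=0$ and $b_v=f^{-1}$, we get $t\ne 0$ with $t,tf\in R$.
Hence $E$ is the fraction field of $R$, and $R$ is a Krull domain.
Put $\p_v=\{f\in R\mid v(f)>0\}$. Property (a) for $S=\{v\}$ shows
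that $\p_v\ne 0$ and $R/\p_v=\kappa(v)$. For $S=\{v,w\}$, it shows
that $\p_v\ne\p_w$ when $v$ and $w$ are different members of
$\Sigma_E$. A prime ideal containing an element $f\ne 0$ contains
$\prod_v\p_v^{v(f)}$, since this product lies in $fR$. It is
therefore one of the maximal ideals $\p_v$.

Thus $R$ is a one-dimensional Krull domain, that is, a Dedekind
domain \cite[Theorem 12.5]{Mat}, and $\Sigma_E$ lists the valuations
of its maximal ideals without repetition. By (b), the image of
$\partial\colon K_{*+1}(E)\to\bigoplus_v K_*(\kappa(v))$ contains all
the ideals $(U_v)$. Hence $C_n(R)=C_n(X_\infty)$.
\end{proof}

\section{Construction of lattice systems}\label{section-lattice}

A {\it lattice system} $L=(M,(\lambda_w)_{w\in W})$ consists of a
free abelian group $M$ and an indexed family of surjective
homomorphisms
$$
\lambda_w\colon M\to\Z e\oplus\Gamma_w.
$$
Here each $\Gamma_w$ is free abelian and $e$ is a formal generator.
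We require that each $x\in M$ satisfy $\lambda_w(x)\in\Gamma_w$ for
almost all $w$. Extend $\lambda_w$ to the exterior algebras, and for
$\alpha\in\Lambda^*M$ write
$$
\lambda_w(\alpha)=s_w(\alpha)+e\wedge\partial_w(\alpha),\qquad
s_w(\alpha),\,\partial_w(\alpha)\in\Lambda^*\Gamma_w.
$$
The maps $\partial_w$ are modelled on the residues of invariant
logarithmic forms on a toric variety, see \cite{Dan}. Together they
give
$$
\partial\colon\Lambda^{n+1}M\to D_n(L)=\bigoplus_{w\in W}\Lambda^n\Gamma_w.
$$
Denote the cokernel by $C_n(L)$ and the kernel by $Z_{n+1}(L)$, and
put $Z_0(L)=\Z$. For a field $\Phi$, let
$Z_*(L,\Phi)\subset\Lambda^*M\otimes\Phi$ be the kernel of
$\partial\otimes\Phi$. We call $L$ {\it finite} if $W$ is finite and
$M$ has finite rank.

An {\it extension} of $L$ is a lattice system
$L'=(M',(\lambda'_w)_{w\in W'})$ with the following properties:
\begin{itemize}
\item $W\subset W'$, and $M$ is a direct summand of $M'$;
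\item for $w\in W$, the group $\Gamma_w$ is a direct summand of
$\Gamma'_w$ and $\lambda'_w|_M=\lambda_w$;
\item for $w\notin W$, we have $\lambda'_w(M)\subset\Gamma'_w$.
\end{itemize}
Then $D_n(L)$ is a direct summand of $D_n(L')$, and the map
$\partial'$ of $L'$ restricts to $\partial$ on $\Lambda^*M$. So there
are maps $C_n(L)\to C_n(L')$. The union of a chain is again a lattice
system, because its groups are direct sums of the successive free
complements. It extends each term of the chain, and its groups $C_n$
and $Z_n$ are the direct limits.

All our extensions are built from twisted products. Let
$Y=(T,(\lambda_y)_{y\in V})$ be a second lattice system, $N$ a free
abelian group, and
$$
\mu_w\colon T\to\Z e\oplus\Gamma_w\oplus N,\qquad w\in W,
$$
homomorphisms whose $N$-components are surjective and whose
$e$-components vanish for almost all $w$. The {\it twisted product}
$L'=L\times_\mu Y$ has the group $M\oplus T$, the index set
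$W\sqcup V$, and the maps
$$
\lambda'_w=\lambda_w+\mu_w\colon M\oplus T\to\Z e\oplus(\Gamma_w\oplus N),
$$
$$
\lambda'_y={\rm id}_M\oplus\lambda_y\colon M\oplus T\to\Z e\oplus(M\oplus\Gamma_y).
$$
It is an extension of $L$. For $\alpha\in\Lambda^iM$ and
$\beta\in\Lambda^*T$ we have
$\partial'_y(\alpha\wedge\beta)=(-1)^i\alpha\wedge\partial_y\beta$.
Since $\Lambda^*M$ is free, it follows that
\begin{equation}\label{eq-product}
\Ker\,(\partial'_y)_{y\in V}=\Lambda^*M\otimes Z_*(Y),\qquad
\Coker\,(\partial'_y)_{y\in V}=\Lambda^*M\otimes C_*(Y).
\end{equation}
With coefficients in a field $\Phi$, the kernel is likewise
$\Lambda^*M\otimes Z_*(Y,\Phi)$.

Next we define a finite system $Y(d,r)$ for $d\ge 1$ and $r\ge 2$.
Its group $T(d,r)$ has a basis $t_{j,i}$, where $1\le j\le r$ and
$i\in\Z/d$. Its maps are of two types.
\begin{itemize}
\item[(I)] If $d\ge 2$, there is one map for each pair $(j,i)$. It
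sends $t_{j,i}$ to $e$, sends $t_{j,i+1}$ to $0$, and sends the
remaining basis vectors to a basis of $\Gamma$.
\item[(II)] For each $j<r$, there are two copies of the map given by
$$
t_{j,0}\mapsto e,\qquad t_{j+1,0}\mapsto -e,\qquad
t_{j,i},\,t_{j+1,i}\mapsto g_i\quad (1\le i\le d-1),
$$
where the $g_i$ and the images of the remaining basis vectors form a
basis of $\Gamma$.
\end{itemize}
Put $\theta_j=t_{j,0}\wedge\ldots\wedge t_{j,d-1}$. For
$J\subset\{1,\ldots,r\}$, let $\theta_J$ be the product of the
$\theta_j$, $j\in J$, in increasing order, and put
$$
\sigma_l=\sum_{|J|=l}\theta_J\in\Lambda^{ld}\,T(d,r).
$$

\begin{lemma}\label{lemma-Y}
For every field $\Phi$, the elements
$\sigma_0=1,\sigma_1,\ldots,\sigma_r$ form a basis of
$Z_*(Y(d,r),\Phi)$.
\end{lemma}
\begin{proof}
The residue of type (I) with index $(j,i)$ sends the basis monomials
that contain $t_{j,i}$ but not $t_{j,i+1}$ to linearly independent
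elements, and kills all other monomials. So the common kernel of
these residues has the basis $\theta_J$. This is also true for $d=1$,
when every monomial is some $\theta_J$.

Consider the residue of type (II) with index $j$, and let $J$ run
over the sets containing neither $j$ nor $j+1$. This residue kills
$\theta_J$ and $\theta_{J\cup\{j,j+1\}}$. It sends
$\theta_{J\cup\{j\}}$ and $\theta_{J\cup\{j+1\}}$ to opposite
elements, and the images of the $\theta_{J\cup\{j\}}$ are linearly
independent. Hence $\sum c_J\theta_J$ is killed by all residues if
and only if $c_J$ is invariant under all transpositions $(j,j+1)$,
that is, depends only on $|J|$.
\end{proof}

The element $\sigma_1$ can be given arbitrary residues. Let $L$ be a
lattice system and $\xi=(\xi_w)\in D_m(L)$. Choose $r\ge 2$ so that
each nonzero component can be written as
$\xi_w=\sum_{j=1}^r c_j\,\gamma_{j,1}\wedge\ldots\wedge\gamma_{j,m}$
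with $c_j\in\Z$ and $\gamma_{j,i}\in\Gamma_w$. Define
$\mu_w\colon T(m+1,r)\to\Z e\oplus\Gamma_w$ by $t_{j,0}\mapsto c_je$
and $t_{j,i}\mapsto\gamma_{j,i}$, and put $\mu_w=0$ if $\xi_w=0$.
Then
\begin{equation}\label{eq-mu}
\mu_w(\sigma_1)=e\wedge\xi_w,\qquad
\mu_w(\sigma_l)=0\quad\mbox{for } l\ge 2.
\end{equation}

Fix $n\ge 0$. Call a finite system $L$ {\it $n$-tight} if, for every
field $\Phi$, we have $Z_j(L,\Phi)=0$ for $1\le j\le n$ and
$\dim Z_{n+1}(L,\Phi)=1$. In this case $C_m(L)$ is free for $m\le n$,
because it is finitely generated and the dimension of
$C_m(L)\otimes\Phi$ does not depend on $\Phi$. By Lemma
\ref{lemma-Y}, the system $Y(n+1,r)$ is $n$-tight.

An element of a free abelian group is {\it primitive} if it is not
divisible by any prime. The next lemma kills a primitive class of low
degree without imposing any relation in degree $n$.

\begin{lemma}\label{lemma-kill}
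Let $L$ be $n$-tight, let $m<n$, and let $\xi\in D_m(L)$ have
primitive class in $C_m(L)$. Then there is an $n$-tight extension
$L'$ of $L$ such that the class of $\xi$ vanishes in $C_m(L')$ and
the map $C_n(L)\to C_n(L')$ is injective with free cokernel.
\end{lemma}
\begin{proof}
Put $d=m+1$, and choose $r$ and $\mu_w$ as in (\ref{eq-mu}). Take
$Y=Y(d,r+n+1)$. Its group is $T=T(d,r)\oplus N$, where $N$ is spanned
by the $t_{j,i}$ with $j>r$. Extend $\mu_w$ to
$T\to\Z e\oplus\Gamma_w\oplus N$ by the identity of $N$, and put
$L'=L\times_\mu Y$. This system is finite.

In the rest of the proof, $\sigma_l$ refers to $Y$. Let
$\tau_l\in\Lambda^{ld}N$ be the sum of the $\theta_J$ with $|J|=l$
and $J\subset\{r+1,\ldots,r+n+1\}$, and put $\tau_{-1}=0$. For
$0\le l\le n+1$, the element $\tau_l$ is nonzero over every field. By
(\ref{eq-mu}), we have
$\mu_w(\sigma_l)=\tau_l+e\wedge\xi_w\wedge\tau_{l-1}$. Hence for
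$\alpha\in\Lambda^iM$ and $w\in W$,
\begin{equation}\label{eq-twist}
\partial'_w(\alpha\wedge\sigma_l)=\partial_w(\alpha)\wedge\tau_l+
(-1)^i s_w(\alpha)\wedge\xi_w\wedge\tau_{l-1}.
\end{equation}
In particular, $\partial'\sigma_1=\xi$, so the class of $\xi$
vanishes in $C_m(L')$.

Let $\Phi$ be a field, let $1\le j\le n+1$, and let
$\beta\in\Lambda^j(M\oplus T)\otimes\Phi$ satisfy
$\partial'\beta\in D_{j-1}(L)\otimes\Phi$. We claim that
\begin{equation}\label{eq-claim}
\beta=\alpha_0+c\,\sigma_1,\qquad
\alpha_0\in\Lambda^jM\otimes\Phi,\quad c\in\Phi,
\end{equation}
where $c=0$ unless $j=d$.

All $\partial'_y\beta$ vanish. So (\ref{eq-product}) and Lemma
\ref{lemma-Y} give $\beta=\sum_l\alpha_l\wedge\sigma_l$ with
$\alpha_l\in\Lambda^{j-ld}M\otimes\Phi$, and only $l\le n+1$ can
occur. For $l\ge 1$, the component of $\partial'_w\beta$ in
$\Lambda^*\Gamma_w\otimes\Lambda^{ld}N\otimes\Phi$ is zero. By
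(\ref{eq-twist}), this means that
\begin{equation}\label{eq-rec}
\partial_w(\alpha_l)\pm s_w(\alpha_{l+1})\wedge\xi_w=0,\qquad
w\in W,\quad 1\le l\le n+1,
\end{equation}
with a sign that does not depend on $w$. Suppose that
$\beta\ne\alpha_0$, and let $l\ge 1$ be the largest index with
$\alpha_l\ne 0$. Then $\partial\alpha_l=0$ by (\ref{eq-rec}). The
degree of $\alpha_l$ is at most $n$ and $L$ is $n$-tight, so
$\alpha_l$ is a nonzero scalar $c$. If $l\ge 2$, then (\ref{eq-rec})
for the index $l-1$ reads $\partial\alpha_{l-1}=\mp c\,\xi$. This is
impossible, since the class of $\xi$ is nonzero in
$C_m(L)\otimes\Phi$. Thus $l=1$, and (\ref{eq-claim}) is proved.

If $\partial'\beta=0$, then $\partial\alpha_0+c\,\xi=0$, which forces
$c=0$ for the same reason. So $Z_j(L',\Phi)=Z_j(L,\Phi)$ for
$j\le n+1$, and $L'$ is $n$-tight. Finally, take $j=n+1$. Since
$j>d$, formula (\ref{eq-claim}) shows that
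$C_n(L)\otimes\Phi\to C_n(L')\otimes\Phi$ is injective for every
field $\Phi$. A homomorphism of finitely generated free abelian
groups with this property is injective and has free cokernel.
\end{proof}

\begin{prop}\label{prop-P}
For $n\ge 0$ and $r\ge 2$, the system $Y(n+1,r)$ has an extension $P$
such that
\begin{itemize}
\item[(i)] $Z_j(P)=0$ for $1\le j\le n$, and $Z_{n+1}(P)=\Z\sigma_1$;
\item[(ii)] $C_m(P)=0$ for $m<n$, and $C_n(P)$ is a nonzero free
abelian group.
\end{itemize}
\end{prop}
\begin{proof}
The system $L_0=Y(n+1,r)$ is $n$-tight. It contains two copies of a
map of type (II), and the group $\Gamma$ of this map has rank at
least $n$. The difference of the two corresponding components defines
a surjection $C_n(L_0)\to\Lambda^n\Gamma$. So $C_n(L_0)\ne 0$.

Given an $n$-tight system $L_i$, choose finitely many generators of
the groups $C_m(L_i)$, $m<n$. In any $n$-tight extension, the image
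of such a generator is zero or a multiple of a primitive element.
Applying Lemma \ref{lemma-kill} finitely many times, we get an
$n$-tight extension $L_{i+1}$ such that $C_m(L_i)\to C_m(L_{i+1})$ is
zero for $m<n$ and is injective with free cokernel for $m=n$.

The union $P$ of the $L_i$ satisfies $(ii)$. For each $i$, tightness
with $\Phi=\Q$ shows that $Z_j(L_i)=0$ for $1\le j\le n$ and that
$Z_{n+1}(L_i)$ has rank one. The latter group contains $\sigma_1$,
which is primitive in the exterior algebra, so it equals
$\Z\sigma_1$. This gives $(i)$.
\end{proof}

\begin{corol}\label{cor-step}
Let $L$ be any lattice system and let $c\in C_n(L)$. There is an
extension $L'$ such that $C_m(L)\to C_m(L')$ is bijective for $m<n$,
and the map in degree $n$ gives an exact sequence
$$
0\to C_n(L)/\Z c\to C_n(L')\to Q\to 0
$$
with $Q$ a nonzero free abelian group.
\end{corol}
\begin{proof}
Represent $c$ by $\xi\in D_n(L)$, and choose $r$ and $\mu_w$ as in
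(\ref{eq-mu}). Let $P$ be the extension of $Y(n+1,r)$ from
Proposition \ref{prop-P}. Extend the $\mu_w$ to the group of $P$ by
zero on a complement of $T(n+1,r)$. Put $L'=L\times_\mu P$, with
$N=0$. By (\ref{eq-coker}) and (\ref{eq-product}), there are exact
sequences
$$
(\Lambda^*M\otimes Z_*(P))_{m+1}\to D_m(L)\to C_m(L')\to
(\Lambda^*M\otimes C_*(P))_m\to 0.
$$
For $m<n$, the first term is $\Lambda^{m+1}M$ and the last term is
zero. For $m=n$, the first term is $\Lambda^{n+1}M\oplus\Z\sigma_1$,
the element $\sigma_1$ maps to $\xi$, and the last term is
$Q=C_n(P)$.
\end{proof}

\begin{theor}\label{thm-lattice}
For any abelian groups $A_0,A_1,\ldots$, there is a lattice system
$L$ with $C_n(L)\cong A_n$ for all $n\ge 0$.
\end{theor}
\begin{proof}
We first show that, for a fixed $n$, every system has an extension
that leaves the groups $C_m$, $m<n$, unchanged and has
$C_n\cong A_n$.

Consider systems $L$ equipped with a homomorphism
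$\rho\colon C_n(L)\to A_n$, starting with the given system and
$\rho=0$. Let $c\in\Ker(\rho)$ and $a\in A_n$. Corollary
\ref{cor-step} gives an extension $L'$ with
$C_n(L')\cong(C_n(L)/\Z c)\oplus Q$. Since $Q$ is free and nonzero,
$\rho$ extends to a homomorphism $C_n(L')\to A_n$ whose image
contains $a$. The image of $c$ in $C_n(L')$ is zero.

Well-order the set $\Ker(\rho)\times A_n$ and apply this step to its
elements in turn, replacing each $c$ by its current image and taking
unions at limit ordinals. In the resulting extension, the original
kernel is killed and $\rho$ is surjective. Repeat this countably many
times. On the union, $\rho$ is bijective, and no step has changed
$C_m$ for $m<n$.

Now start with $M=0$ and $W=\emptyset$, apply the above for
$n=0,1,2,\ldots$ in turn, and take the union. The group $C_n$ does
not change after the step with number $n$.
\end{proof}

\section{Monomial valuations and the realization theorem}\label{section-main}

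Let $k$ be a field. For a free abelian group $M$, let $k(M)$ be the
fraction field of the group algebra $k[M]$, and let $z^x$ be the
monomial corresponding to $x\in M$. The field $k(M)$ is purely
transcendental over $k$.

\begin{prop}\label{prop-field}
For every lattice system $L=(M,(\lambda_w))$, there is a marked field
$X$ with underlying field $k(M)$ such that all its valuations vanish
on $k^*$ and $C_n(X)\cong C_n(L)$ for all $n\ge 0$.
\end{prop}
\begin{proof}
For any marked field $X=(F,\Sigma,(U_v))$, define an extension
$X\langle z\rangle$ with underlying field $F(z)$ as follows. Take the
Gauss extensions $v'$ of all $v\in\Sigma$, with
$\kappa(v')=\kappa(v)(\bar z)$ and $U_{v'}=U_v\cdot U^1$. Add the
$p$-adic valuations for all monic irreducible $p\ne z$, with $U_p=1$.

The map $(\partial_p)_{p\ne z}$ is surjective, and its kernel
consists of the elements $\alpha+\beta\{z\}$ with
$\alpha,\beta\in K_*(F)$. By (\ref{eq-residue}),
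$$
\bar\partial_{v'}(\alpha+\beta\{z\})=
\bar\partial_v(\alpha)+\bar\partial_v(\beta)\{\bar z\}\in
\bar K_*(v)\oplus\bar K_*(v)\{\bar z\}=\bar K_*(v').
$$
Hence $Z_*(X\langle z\rangle)=Z_*(X)+Z_*(X)\{z\}$. Moreover, by
(\ref{eq-coker}), if $C_*(X)=0$ then $C_*(X\langle z\rangle)=0$.

Start with the field $k$ and the empty family of valuations, and
adjoin in this way the monomials of a well-ordered basis of $M$. We
obtain a marked field $X_0$ with underlying field $k(M)$ such that
$C_*(X_0)=0$. The group $Z_*(X_0)$ is spanned by the symbols whose
entries are monomials $z^x$ or elements of $k^*$.

Now we add one valuation for each $w\in W$. Let $\nu_w\colon M\to\Z$
be the $e$-coordinate of $\lambda_w$, and let $M_w=\Ker(\nu_w)$, so
that $\lambda_w(M_w)=\Gamma_w$. The formula
$$
v_w\Big(\sum_x c_xz^x\Big)=\min\{\nu_w(x)\mid c_x\ne 0\}
$$
defines a discrete valuation of $k(M)$ with residue field $k(M_w)$.
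Every nonzero element of $k(M)$ is a unit for almost all $v_w$.
Choose a total ordering of the group $M_w$, and let
$o\colon k(M_w)^*\to M_w$ be the valuation that sends a Laurent
polynomial to its least exponent. Put
$$
\gamma=\lambda_w\circ o\colon k(M_w)^*\to\Gamma_w,\qquad
U_{v_w}=\Ker(\gamma).
$$
Note that $\gamma$ is surjective and $k^*\subset U_{v_w}$.

The ring $\bar K_*(v_w)$ is the quotient of the tensor algebra of
$\Gamma_w$ by the elements $\gamma(a)\otimes\gamma(1-a)$, $a\ne 0,1$.
Such an element is zero if $o(a)\ge 0$, and equals
$\gamma(a)\otimes\gamma(a)$ if $o(a)<0$. Taking $a=z^x$ with $x<0$,
we get the squares of all nonzero elements of $\Gamma_w$. Therefore
$\bar K_*(v_w)=\Lambda^*\Gamma_w$.

The map $\bar\partial_{v_w}$ kills every symbol with an entry in
$k^*$, and
$$
\bar\partial_{v_w}\{z^{x_0},\ldots,z^{x_n}\}=
\partial_w(x_0\wedge\ldots\wedge x_n).
$$
To check this formula, choose $y\in M$ with $\lambda_w(y)=e$. By
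multilinearity we may assume that each $x_i$ equals $y$ or lies in
$M_w$. If $y$ occurs at most once, the formula follows from the
definitions and skew-symmetry. If $y$ occurs twice, both sides
vanish, because $\{z^y,z^y\}=\{z^y,-1\}$.

Let $X$ be obtained from $X_0$ by adding the valuations $v_w$ with
the subgroups $U_{v_w}$. Since $C_*(X_0)=0$, the sequence
(\ref{eq-coker}) identifies $C_n(X)$ with the cokernel of
$Z_{n+1}(X_0)\to\bigoplus_w\Lambda^n\Gamma_w$. By the above, the
image of this map is $\partial(\Lambda^{n+1}M)$.
\end{proof}

\begin{theor}\label{thm-main}
Let $k$ be a field and let $A_0,A_1,A_2,\ldots$ be abelian groups.
There is a Dedekind domain $R\supset k$, with fraction field purely
transcendental over $k$, such that $C_n(R)\cong A_n$ for all
$n\ge 0$.
\end{theor}
\begin{proof}
Take the lattice system from Theorem \ref{thm-lattice}, pass to a
marked field by Proposition \ref{prop-field}, and apply Theorem
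\ref{thm-Dedekind}. All valuations involved vanish on $k^*$, so
$k\subset R$. The fraction field of $R$ is purely transcendental over
$k(M)$, hence over $k$.
\end{proof}

We now compare with Quillen's groups $K_n^Q$. For a Dedekind domain
$R$ with fraction field $E$, put
$SK_n(R)=\Ker(K^Q_n(R)\to K^Q_n(E))$. Thus $SK_0(R)=\Pic(R)$ and
$SK_1(R)=SL(R)/E(R)$. The localization sequence gives
$$
SK_n(R)\cong\Coker\Big(K^Q_{n+1}(E)\to\bigoplus_\p K^Q_n(R/\p)\Big).
$$
For fields, the natural map $K_n\to K^Q_n$ is bijective when
$n\le 2$, and in every degree it takes the tame symbol to the
boundary map, up to a sign depending only on the degree. For these
facts, see \cite[Chapters III and V]{Wei}.

\begin{corol}\label{cor-classical}
For any field $k$ and any abelian groups $A_0,A_1,A_2$, there is a
Dedekind domain $R\supset k$ with
$$
\Pic(R)\cong A_0,\qquad SK_1(R)\cong A_1,\qquad SK_2(R)\cong A_2.
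$$
In particular, every pair of abelian groups occurs as
$(SK_1(R),SK_2(R))$ for a principal ideal domain $R$.
\end{corol}
\begin{proof}
Take $R$ from Theorem \ref{thm-main}, with fraction field $E$. The
facts above give $SK_n(R)\cong C_n(R)$ for $n=0,1$. For $n=2$, we
must show that $K_3^Q(E)$ and $K_3(E)$ have the same image in
$\bigoplus_\p K_2(R/\p)$.

For any field $F$, localization and homotopy invariance give an exact
sequence
$$
K_3^Q(F)\to K_3^Q(F(t))\to\bigoplus_pK_2(F[t]/(p)).
$$
Together with (\ref{eq-Milnor}), it shows that $K_3^Q(F(t))$ is
generated by the images of $K_3^Q(F)$ and $K_3(F(t))$. Since $E$ is
purely transcendental over $k$, induction and passage to the direct
limit show that $K_3^Q(E)$ is generated by the images of $K_3^Q(k)$
and $K_3(E)$. The map $K_3^Q(k)\to K_3^Q(E)$ factors through
$K_3^Q(R)$, so its image has zero boundary.
\end{proof}

\begin{rmk}
For a Dedekind domain $R$ and $N\ge 3$, the abelianization of
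$SL_N(R)$ is $SK_1(R)$, see \cite{BMS}. So every abelian group is the
abelianization of $SL_3$ over some principal ideal domain.
\end{rmk}

For $k=\Cb$, the group $SK_3$ cannot be added to the list in
Corollary \ref{cor-classical}.

\begin{prop}\label{prop-sharp}
If a Dedekind domain $R$ contains $\Cb$ and $\Pic(R)\cong\Z$, then
$SK_3(R)$ has an element of infinite order.
\end{prop}
\begin{proof}
For smooth complex varieties $V$, we use Beilinson's multiplicative
Chern character
$K^Q_i(V)\to\bigoplus_jH^{2j-i}_{\mathcal D}(V,\Q(j))$, see
\cite{Bei} and \cite{EV}. By Borel's theorem \cite{Bor} and the
comparison of regulators in \cite{Bei}, there is an element
$\beta\in K_3^Q(\Cb)$ whose image
$b\in H^1_{\mathcal D}(\Spec\,\Cb,\Q(2))=\Cb/\Q(2)$ is nonzero. Let
$\Lc$ generate $\Pic(R)$. The product $([\Lc]-1)\beta$ lies in
$SK_3(R)$. Suppose that it has finite order.

By Popescu's theorem \cite{Pop}, the regular $\Cb$-algebra $R$ is a
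direct limit of smooth $\Cb$-algebras. So $\Lc$ comes from a line
bundle $\Lc_V$ on a smooth affine variety $V$ for which
$([\Lc_V]-1)\beta$ has finite order in $K_3^Q(V)$. The component of
its Chern character in $H^3_{\mathcal D}(V,\Q(3))$ is, up to sign,
the image of
$$
c_1(\Lc_V)\otimes b\in H^2(V,\Q(1))\otimes_\Q\Cb/\Q(2)=
H^2(V,\Cb)/H^2(V,\Q(3)).
$$
This group embeds in $H^3_{\mathcal D}(V,\Q(3))$, because the Hodge
filtration satisfies $F^3H^2(V,\Cb)=0$. Hence $c_1(\Lc_V)$ is
torsion, and some power $\Lc_V^{\otimes N}$, $N\ge 1$, has zero class
in $H^2(V,\mu_l)$ for all $l\ge 1$. By the Kummer sequence, this
power is divisible by every $l$ in $\Pic(V)$. Then $\Lc^{\otimes N}$
is divisible by every $l$ in $\Pic(R)\cong\Z$, a contradiction.
\end{proof}

\begin{rmk}
The construction uses infinitely many variables. It does not decide
which groups $C_n(R)$, $n\ge 1$, occur when $R$ is required to be
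finitely generated over a field.
\end{rmk}

\end{document}
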